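\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\dist}{\operatorname{dist}}

\title{Uniform tails, multiscale limits and exact envelopes\\ for power variations of critical Gaussian multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the power variations, of any order $\beta\in(1,\infty]$, of the critical chaos of a general log-correlated Gaussian field in any dimension. We find their exact tail asymptotics uniformly in the mesh, and their joint Poisson limit across scales. Their almost-sure upper envelope is given by an integral test, and their lower envelope by an iterated-logarithm law with an explicit constant. As applications, (i) we determine the exact modulus of continuity of critical chaos, and (ii) we prove that the Laplacian of critical Liouville quantum gravity has essential spectrum $[0,\infty)$.
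\end{abstract}

\section{Introduction}
\subsection{Setup and main results}
Kahane's Gaussian multiplicative chaos (GMC) \cite{Kah1985} gives a meaning to the measure $e^{\gamma G(x)}\dd x$ when $G$ is a log-correlated Gaussian field in dimension $d$. At the critical value $\gamma=\sqrt{2d}$ the measure has no atoms \cite{DRSV2014a}, whereas above this value it is purely atomic \cite{MRV2016}. Wong \cite{Won2026} recently showed that the atomic measures can be recovered from the critical one by raising the masses of small cubes to a power $\beta>1$. This article gives a sharp description of these power sums, both in law and almost surely.

Let $Q=(0,1)^d$, and let $G$ be a centred Gaussian field on a domain $U\supset\overline Q$ with
\begin{equation}\label{eq:cov}
\E[G(x)G(y)]=-\log|x-y|+g(x,y),\qquad g\in H^s_{\rm loc}(U\times U)\ \text{ for some } s>d.
\end{equation}
This class contains the planar Gaussian free field and the $\star$-scale invariant fields of \cite{Won2026}. Throughout, $\gamma=\sqrt{2d}$. If $G_\eps$ is a mollification of $G$, the critical chaos
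\[
\mu(\dd x)=\lim_{\eps\to0}\sqrt{\log(1/\eps)}\,e^{\gamma G_\eps(x)-d\,\E[G_\eps(x)^2]}\dd x
\]
exists as a limit in probability \cite{JSW2019}. Let $\Q_n$ be the grid of $n^d$ open cubes of side $1/n$ in $Q$. We call them \emph{cells}, and write $x_I$ for the centre of a cell $I$. Set
\[
V_n^\beta(f)=\sum_{I\in\Q_n}f(x_I)\mu(I)^\beta,\qquad
\|\mu\|_{n,\beta}=V_n^\beta(1)^{1/\beta},\qquad
\|\mu\|_{n,\infty}=\max_{I\in\Q_n}\mu(I).
\]
We use the shorthand $\alpha=1/\beta\in[0,1)$, $c_d=(\pi d)^{-1/2}$ and $\widetilde V_n^\beta=(\log n)^{\beta/2}V_n^\beta(1)$.

For $\star$-scale invariant fields and finite $\beta$, the two main theorems of \cite{Won2026} are the estimate
\begin{equation}\label{eq:wong}
\sup_n\E\big[1-e^{-q\widetilde V_n^\beta}\big]\le C_rq^r\qquad(0<r<\alpha,\ 0\le q\le1/2)
\end{equation}
and the stable convergence of $(\log n)^{\beta/2}V_n^\beta(f)$ to a supercritical chaos. Our first result replaces \eqref{eq:wong} by an asymptotic equality that holds uniformly in $n$.

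\begin{theo}\label{thm:tail}
For $n\ge2$ and $u>1$ let
\[
\Theta_n(u)=\frac{c_d\sqrt{\log n}}{u}\,\erf\Big(\frac{\log u}{2\sqrt{d\log n}}\Big),\qquad \erf(x)=\frac2{\sqrt\pi}\int_0^xe^{-y^2}\dd y .
\]
Then, uniformly in $n\ge2$,
\begin{align}
\E\big[1-e^{-q\widetilde V_n^\beta}\big]&\sim\Gamma(1-\alpha)\,\Theta_n(q^{-\alpha})&&\text{as }q\to0^+,\text{ for each }\beta\in(1,\infty),\label{eq:laplace}\\
\Prob\big(\sqrt{\log n}\,\|\mu\|_{n,\beta}>u\big)&\sim\Theta_n(u)&&\text{as }u\to\infty,\text{ for each }\beta\in(1,\infty].\label{eq:tail}
\end{align}
\end{theo}

The tail \eqref{eq:tail} depends neither on $\beta$ nor on $g$. The quantity in \eqref{eq:laplace} has order $q^\alpha\min(\log\frac1q,\sqrt{\log n})$. Since $\erf(x)/x$ increases to $2/\sqrt\pi$ as $x\downarrow0$, the optimal form of \eqref{eq:wong} is
\[
\sup_n\E\big[1-e^{-q\widetilde V_n^\beta}\big]\sim\frac{\alpha\Gamma(1-\alpha)}{\pi d}\,q^\alpha\log\frac1q .
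\]

Our second result describes the individual masses at several scales at once. Given $G$, let $\Pi$ be a Poisson process on $Q\times(0,\infty)^2$ with intensity $c_d\,\mu(\dd x)\,\dd\tau\,v^{-2}\dd v$. Let $\Pi_\tau(\dd x,\dd v)=\Pi(\dd x,(0,\tau],\dd v)$.

\begin{theo}\label{thm:multi}
Let $0<s_1<\dots<s_m$, and let $n_i=n_i(T)$ be integers with $T^{-1}\log n_i\to s_i$ as $T\to\infty$. Then
\[
\Big(\sum_{I\in\Q_{n_i}}\delta_{(x_I,\sqrt T\mu(I))}\Big)_{i\le m}\longrightarrow\big(\Pi_{1/\sqrt{s_i}}\big)_{i\le m}
\]
stably with respect to $\sigma(G)$, for the vague topology on $\overline Q\times(0,\infty)$. Jointly with this,
\[
T^{\beta/2}V_{n_i}^\beta(f)\longrightarrow\int f(x)v^\beta\,\Pi_{1/\sqrt{s_i}}(\dd x,\dd v)
\]
for any finite collection of exponents $\beta\in(1,\infty)$ and of bounded Borel functions $f$ that are continuous Lebesgue-almost everywhere.
\end{theo}

For one scale, one exponent and a $\star$-scale invariant field, the last assertion is \cite[Theorem 1.3]{Won2026}. In general it says that the $\beta$-variation at mesh $e^{-sT}$ behaves like an $\alpha$-stable subordinator at time $\mu(Q)/\sqrt s$. The next two theorems give the almost-sure behaviour along the full sequence of integers.

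\begin{theo}\label{thm:upper}
Let $\beta\in(1,\infty]$, and let $\varphi:[1,\infty)\to(0,\infty)$ be non-increasing. Almost surely,
\begin{equation}\label{eq:test}
\limsup_{n\to\infty}\frac{\|\mu\|_{n,\beta}}{\varphi(\log n)}=0\ \text{ or }\ \infty
\qquad\text{according as}\qquad
\int_1^\infty\frac{\dd t}{t^{3/2}\varphi(t)}<\infty\ \text{ or }=\infty .
\end{equation}
\end{theo}

\begin{theo}\label{thm:lower}
Let $\beta\in(1,\infty]$. Almost surely, with the convention $0^0=1$,
\[
\liminf_{n\to\infty}\sqrt{\log n}\,(\log\log\log n)^{1-\alpha}\,\|\mu\|_{n,\beta}
=\frac{\alpha^\alpha(1-\alpha)^{1-\alpha}\,\Gamma(1-\alpha)}{\sqrt{\pi d}}\,\mu(Q).
\]
\end{theo}

\subsection{Motivation and applications}
\subsubsection{Regularity of critical chaos}
Let $\omega(r)=\sup_x\mu(Q\cap B(x,r))$. Barral, Kupiainen, Nikula, Saksman and Webb \cite{BKNSW2015} proved that $\omega(r)=O((\log\frac1r)^{-1/2+\eps})$ for exactly scale invariant fields in $d\le2$, after treating cascades in \cite{BKNSW2014}. In the other direction, \cite[Theorem 1.6]{Won2026} gives $\limsup_{r\to0}(\log\frac1r)^{1/2}\omega(r)>0$. We close the gap between these bounds.

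\begin{theo}\label{thm:modulus}
For $\varphi$ as in Theorem \ref{thm:upper}, $\limsup_{r\to0}\omega(r)/\varphi(\log\frac1r)$ is almost surely $0$ or $\infty$ according as the integral in \eqref{eq:test} converges or diverges. Moreover, almost surely
\[
\liminf_{r\to0}\sqrt{\log(1/r)}\;\log\log\log(1/r)\;\omega(r)=\frac{\mu(Q)}{\sqrt{\pi d}} .
\]
\end{theo}

For instance, with $t=\log\frac1r$, the function $t^{-1/2}(\log t)(\log\log t)^b$ is a modulus of continuity for $\mu$ if and only if $b>1$.

\subsubsection{Spectral geometry of critical Liouville quantum gravity}\label{sec:introspec}
Let $D\subset\R^2$ be a bounded domain. Let $\mu_{\rm LQG}$ be the critical Liouville quantum gravity (LQG) measure of the Dirichlet free field in $D$; it is the critical chaos of this field multiplied by a positive continuous function. Critical Liouville Brownian motion \cite{RV2015} corresponds to the form $\mathcal E(u,u)=\frac12\int_D|\nabla u|^2\dd x$ on $L^2(\mu_{\rm LQG})$. As in \cite{Won2026}, the form domain $\mathcal D$ is the closure of $C_c^\infty(D)$ for the norm $\|u\|_{\mathcal D}^2=\mathcal E(u,u)+\|u\|^2_{L^2(\mu_{\rm LQG})}$. Let $\mathcal A$ be the associated non-negative self-adjoint operator.

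The subcritical analogue of $\mathcal A$ has discrete spectrum and satisfies a Weyl law \cite{BW2023}. At criticality, \cite[Theorem 1.7]{Won2026} shows that $0$ belongs to the essential spectrum. Theorem \ref{thm:multi} allows us to identify the whole spectrum.

\begin{theo}\label{thm:spectrum}
Almost surely, $\sigma(\mathcal A)=\sigma_{\rm ess}(\mathcal A)=[0,\infty)$.
\end{theo}

Informally, an isolated mass $m$ spread over a disc of radius $e^{-t}$ produces an approximate eigenvalue $\pi/(mt)$. To know that a mass is both isolated and spread out, one needs information at several scales. We do not determine the spectral type of $\mathcal A$.

\subsubsection{Discussion}
From \cite{Won2026} we take the idea of a Chen--Stein approximation conditional on the coarse field, with the tail and mixed-moment estimates of \cite{Won2019} as inputs. We combine it with first and second moments under a barrier, a method used for the Seneta--Heyde theorem in \cite{AS2014,DRSV2014b,BM2019}.

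The closest later work is that of Cai, Chen, Fang and Guo \cite{CCFG2026}. For critical chaos on the circle, they prove that the Fourier coefficients have a mixed Cauchy limit and satisfy an integral test. Their integral is the one in \eqref{eq:test} after a change of variables. Their proof contains one-dimensional counterparts of several of our tools: a Poisson approximation at a single scale, the bound \eqref{eq:first}, a polynomial rate in the Seneta--Heyde theorem, and a weak-$L^1$ approximation along geometric scales that plays the role of our Lemma \ref{lem:recurrence}. We prove the versions we need, and we do not study Fourier coefficients.

The clock $s^{-1/2}$ in Theorem \ref{thm:multi} also governs the fluctuations of the derivative martingale of branching Brownian motion, as shown by Maillard and Pain \cite{MP2019}. Theorems \ref{thm:upper} and \ref{thm:lower} have the form of Khintchine's test and Fristedt's law of the iterated logarithm for stable subordinators (see \cite{Ber1996}), although they do not follow from weak convergence. Hu \cite{Hu2015,Hu2016} proved results of both types for the minimum of a branching random walk.

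\subsection{Organisation}
\begin{itemize}
\item Section \ref{sec:prelim} lists the known results that we use and reduces general fields to a reference field.
\item Section \ref{sec:coarse} contains the barrier estimates and the conditional Poisson approximation.
\item Section \ref{sec:law} proves Theorems \ref{thm:tail} and \ref{thm:multi}.
\item Section \ref{sec:as} proves Theorems \ref{thm:upper}, \ref{thm:lower} and \ref{thm:modulus}.
\item Section \ref{sec:spec} proves Theorem \ref{thm:spectrum}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
\subsection{A $\star$-scale invariant reference field}
Fix a smooth, positive definite, radial and radially non-increasing function $\rho$ with $\rho(0)=1$ and support in $B(0,1)$. Let $X_t(x)$ be the centred Gaussian field with
\[
\E[X_s(x)X_t(y)]=\int_0^{s\wedge t}\rho(e^r(x-y))\,\dd r .
\]
It is jointly continuous, and smooth in $x$. Let $(\F_t)$ be its filtration and let $X=\lim_tX_t$, a field satisfying \eqref{eq:cov} with smooth $g$. The increments after time $t$ are independent of $\F_t$. Their restrictions to sets at mutual distance at least $e^{-t}$ are independent of each other. Put
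\[
S_t(x)=\gamma t-X_t(x),\qquad W_t(x)=e^{\gamma X_t(x)-dt}=e^{dt-\gamma S_t(x)} .
\]
Write $\widehat\E_{x,t}[\,\cdot\,]=\E[W_t(x)\,\cdot\,]$. By the Cameron--Martin theorem, this tilt shifts $X_s(y)$ by $\gamma\E[X_s(y)X_t(x)]$ and turns $(S_s(x))_{s\le t}$ into a standard Brownian motion.

For a cube $I$ of side $e^{-t}$ and $0\le s\le s'\le t$, define
\[
\theta_I^{s,s'}=\gamma\sqrt d\,e^{-t}\sup_I|\nabla(X_{s'}-X_s)|,\qquad\theta_I=\theta_I^{0,t}.
\]
Thus $\sup_IW_t\le e^{\theta_I}\inf_IW_t$.

\begin{lem}\label{lem:osc}
For each $b>0$, the expectation of $\exp(be^{t-s'}\theta_I^{s,s'})$ under $\E$ or $\widehat\E_{x,t}$ is bounded uniformly in $s,s',t,I,x$.
\end{lem}
\begin{proof}
The $i$-th component of $y\mapsto e^{-s'}(\nabla X_{s'}-\nabla X_s)(e^{-t}y)$ has covariance $-\int_s^{s'}e^{2(r-s')}\partial_i^2\rho(e^{r-t}(y-y'))\dd r$. This is uniformly bounded in $C^2$, and the tilt shifts the field by at most $\gamma\|\nabla\rho\|_\infty$. Apply Dudley's bound and the Borell--TIS inequality on a unit cube.
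\end{proof}

\subsection{Critical Gaussian multiplicative chaos}
We use the following facts.
\begin{itemize}
\item[(M1)] The measures $\sqrt t\,W_t(x)\dd x$ converge in probability to a measure $M$. It has full support and no atoms, and it almost surely vanishes on any given Lebesgue-null set \cite{DRSV2014a,DRSV2014b}. It coincides with the critical chaos of $X$ defined by mollification \cite{JS2017,JSW2019,Pow2021}.
\item[(M2)] We have $M=W_tM^{(t)}$, where $M^{(t)}$ is built locally from the increments after time $t$. The measure $e^{dt}M^{(t)}(e^{-t}\cdot)$ has the law of $M$, which is translation invariant. (This follows from (M1) by scaling.)
\item[(M3)] For continuous $\phi>0$ on $\overline Q$, $\Prob(\int_Q\phi\,\dd M>u)\sim c_du^{-1}\int_Q\phi\,\dd x$ as $u\to\infty$ \cite[Theorem 1.2]{Won2019}.
\item[(M4)] There is $p\in(1,2)$ such that $\E[(M(Q)M(j+Q))^{p/2}]<\infty$ for all $j\in\mathbb Z^d\setminus\{0\}$ \cite[Lemma 3.2]{Won2019}. We fix this $p$ and set $\delta=(p-1)/4$.
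\end{itemize}

By \cite[Lemmas 3.2--3.4]{JSW2019}, one can couple $G$ and $X$ so that $G+G_-=X+G_+$ near $\overline Q$. Here $G_\pm$ are continuous centred Gaussian fields, $G_-$ is independent of $G$, and $G_+$ is independent of $X$. Set $\overline G_\pm(x)=\gamma G_\pm(x)-d\,\E[G_\pm(x)^2]$. Mollifying both sides and passing to the limit gives
\begin{equation}\label{eq:coupling}
e^{\overline G_-}\mu=e^{\overline G_+}M\quad\text{on }\overline Q .
\end{equation}
In particular $\mu=e^HM$ for a random continuous function $H$, which need not be independent of $M$.

\subsection{Miscellaneous lemmas}
The following form of the Chen--Stein bound of \cite{AGG1989} is given in \cite[Section 2.4]{Won2026}.

\begin{lem}\label{lem:CS}
Let $(Y_j)$ be finitely many $[0,1]$-valued random variables. Suppose that each $Y_j$ is independent of $(Y_k)_{k\notin\mathcal B_j}$, where $j\in\mathcal B_j$. Then
\[
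\Big|\E\prod_j(1-Y_j)-e^{-\sum_j\E Y_j}\Big|\le\sum_j\sum_{k\in\mathcal B_j}\E Y_j\,\E Y_k+\sum_j\sum_{k\in\mathcal B_j\setminus\{j\}}\E[Y_jY_k].
\]
\end{lem}

\begin{lem}\label{lem:BC}
Let $B_k$ be arbitrary events and let $(\mathcal G_k)$ be a filtration.
\begin{itemize}
\item[(i)] On $\{\sum_k\Prob(B_k|\mathcal G_k)<\infty\}$, almost surely only finitely many $B_k$ occur.
\item[(ii)] If $q_k\ge0$ and $\sum_kq_k=\infty$, then $\Prob(\sum_kq_k\ind_{B_k}<\infty)\le\limsup_k\Prob(B_k^c)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) For each $m$, the probabilities of the events $B_k\cap\{\sum_{j\le k}\Prob(B_j|\mathcal G_j)\le m\}$ sum to at most $m$. (ii) If $F=\{\sum_kq_k\ind_{B_k}\le m\}$, then $\sum_kq_k\Prob(F\cap B_k)\le m$. Hence $\liminf_k\Prob(F\cap B_k)=0$, and $\Prob(F)\le\limsup_k\Prob(B_k^c)$.
\end{proof}

\section{Barrier estimates and Poisson approximation}\label{sec:coarse}
In Sections \ref{sec:coarse}--\ref{sec:as}, unless we say that the field is general, we take
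\[
\mu=fM,\qquad f\in C(\overline Q)\text{ deterministic and strictly positive}.
\]
Constants may depend on $f$, $\beta$ and the test functions. We always write $t=\log n$ and $t_k=\log n_k$, with $n,n_k\ge2$. A sequence $(n_k)$ is \emph{lacunary} if $\liminf t_{k+1}/t_k>1$. In that case $\sum_kt_k^{-\eps}<\infty$ for all $\eps>0$. Every sequence tending to infinity has a lacunary subsequence, so almost-sure convergence along all lacunary sequences implies convergence in probability.

\subsection{Estimates for the coarse field}
For $L\ge1$ let $R_s(x)=L+S_s(x)$, and define
\[
\Sigma_t(x)=\Big\{\min_{s\le t}R_s(x)>0\Big\},\qquad
A_t^L(\dd x)=\ind_Q(x)\ind_{\Sigma_t(x)}W_t(x)\dd x,\qquad
\zeta_L=\inf\Big\{t:\min_{\overline Q}R_t\le0\Big\}.
\]
The tilted probability of $\Sigma_t(x)$ is $\Phi_L(t):=\erf(L/\sqrt{2t})\asymp\min(1,L/\sqrt t)$. The density at $y$ of Brownian motion started from $L$ and killed at $0$ is at most $CLyt^{-3/2}$. Hence, for $b>0$,
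\begin{equation}\label{eq:ballot}
\widehat\E_{x,t}\big[e^{-bR_t(x)};\Sigma_t(x)\big]\le C_bL(1+t)^{-3/2}.
\end{equation}

\begin{lem}\label{lem:barrier}
For $L\ge1$ and $t\ge0$, $\Prob(t\le\zeta_L<\infty)\le CLe^{-\gamma L}(1+t)^{-1/8}$.
\end{lem}
\begin{proof}
For an integer $k\ge0$, cover $\overline Q$ by $O(e^{dk})$ cubes $I$ of side $e^{-k}$ with centres $x_I\in\overline Q$. Let
\[
O_I=\sup\{|S_s(y)-S_k(x_I)|:y\in I,\ k\le s\le k+1\}.
\]
By Lemma \ref{lem:osc} and scaling, each exponential moment of $O_I$ under $\widehat\E=\widehat\E_{x_I,k}$ is bounded uniformly in $k$. If $\zeta_L\in(k,k+1]$, then $\Sigma_k(x_I)\cap\{R_k(x_I)\le O_I\}$ occurs for some $I$. This event has probability
\[
e^{-dk-\gamma L}\,\widehat\E\big[e^{\gamma R_k};\Sigma_k,R_k\le O_I\big]
\le e^{-dk-\gamma L}\,\widehat\E\big[e^{-R_k}e^{(\gamma+1)O_I};\Sigma_k\big]
\le Ce^{-dk-\gamma L}\big(L(1+k)^{-3/2}\big)^{3/4},
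\]
by H\"older's inequality and \eqref{eq:ballot}. Sum over $I$ and over $k\ge t-1$.
\end{proof}

In particular, almost surely $\zeta_L=\infty$ for some integer $L$. For $I\in\Q_n$ put
\[
a_I=\int_IW_t\,\dd x,\qquad a_I^L=A_t^L(I),\qquad w_I=e^{\theta_I}a_I,\qquad\W_n=\sum_{I\in\Q_n}w_I .
\]
On the $\F_t$-measurable event $\{\zeta_L>t\}$ we have $a_I=a_I^L$ for every $I$.

\begin{lem}\label{lem:moments}
For each $b\ge0$, uniformly in $L\ge1$ and $0\le s\le t$,
\begin{align}
\E\sum_{I\in\Q_n}e^{b\theta_I}a_I^L&\le C_b\Phi_L(t),\label{eq:first}\\
\E\Big[(A_t^L\otimes A_t^L)\big(|x-y|\le4\sqrt d\,e^{-s}\big)\Big]&\le CLe^{\gamma L}(1+t)^{-1}(1+s)^{-1/3},\label{eq:second}\\
\E\sum_{I\in\Q_n}\big(\sqrt t\,e^{\theta_I}a_I^L\big)^p&\le CLe^{(p-1)\gamma L}\,t^{-(p-1)/3}.\label{eq:pth}
\end{align}
The bound \eqref{eq:first} also holds with $\theta_I^{t/2,t}$ in place of $\theta_I$, and \eqref{eq:second} holds for all real $t\ge0$.
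\end{lem}
\begin{proof}
Write $\theta'=\theta_I^{0,t/2}$ and $\theta''=\theta_I^{t/2,t}$, so that $\theta_I\le\theta'+\theta''$. By convexity and Lemma \ref{lem:osc}, $\widehat\E_{x,t}[e^{b\theta'}-1]\le Ce^{-t/2}$. Independence of increments then gives
\[
\widehat\E_{x,t}\big[e^{b(\theta'+\theta'')};\Sigma_t(x)\big]\le C\,\widehat\E_{x,t}\big[e^{b\theta'};\Sigma_{t/2}(x)\big]\le C\big(\Phi_L(t/2)+e^{-t/2}\big)\le C\Phi_L(t).
\]
Integrating over $x\in I$ and summing over $I$ proves \eqref{eq:first} and its variant.

For $x,y\in Q$ let $r=\min(t,\log_+(1/|x-y|))$. The increments at $x$ and $y$ on $[r,t]$ are independent. We condition on $\F_r$, apply Cauchy--Schwarz, and use $\Phi_R(t-r)\le C(1+R)(1+t-r)^{-1/2}$ together with \eqref{eq:ballot}:
\begin{align*}
\E\big[W_t(x)W_t(y);\Sigma_t(x)\cap\Sigma_t(y)\big]
&\le\E\big[W_r(x)^2\,\Phi_{R_r(x)}(t-r)^2;\Sigma_r(x)\big]\\
&=e^{dr+\gamma L}\,\widehat\E_{x,r}\big[e^{-\gamma R_r}\Phi_{R_r}(t-r)^2;\Sigma_r\big]
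\le\frac{CLe^{\gamma L}e^{dr}}{(1+r)^{3/2}(1+t-r)} .
\end{align*}
The pairs with $\lfloor r\rfloor=k$ have Lebesgue measure $O(e^{-dk})$. The sum of $(1+k)^{-3/2}(1+t-k)^{-1}$ over integers $k\in[(s-C)_+,t]$ is at most
\[
C(1+t)^{-1}(1+s)^{-1/2}+C(1+t)^{-3/2}\log(2+t).
\]
This proves \eqref{eq:second}.

Finally, H\"older's inequality gives
\[
\E\sum_I(e^{\theta_I}a_I^L)^p\le\Big(\E\sum_Ie^{p\theta_I/(2-p)}a_I^L\Big)^{2-p}\Big(\E\sum_I(a_I^L)^2\Big)^{p-1}.
\]
Now \eqref{eq:pth} follows from \eqref{eq:first} and from \eqref{eq:second} with $s=t$.
\end{proof}

We will often use \eqref{eq:first} in the form
\begin{equation}\label{eq:W}
\E[\W_n;\zeta_L>t]\le CL/\sqrt t .
\end{equation}
With Lemma \ref{lem:barrier}, this shows that $\sqrt t\,\W_n$ is tight.

\begin{lem}\label{lem:as}
Along any lacunary sequence, the following hold almost surely.
\begin{itemize}
\item[(a)] $\sqrt t\,W_t(x)\dd x\to M$ weakly on $\overline Q$.
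\item[(b)] $\sqrt t\sum_{I\in\Q_n}e^{2\theta_I}a_I$ stays bounded.
\item[(c)] $\sum_{I\in\Q_n}(\sqrt t\,w_I)^p\le t^{-\delta}$ eventually.
\end{itemize}
\end{lem}
\begin{proof}
It suffices to argue on $\{\zeta_L=\infty\}$ for a fixed $L$, on which constants may now depend. Part (c) follows from \eqref{eq:pth} and Borel--Cantelli.

(a) Let $\phi\ge0$ be continuous and let $s=\sqrt t$. Points at distance at least $e^{-s}$ contribute independently to $A_t^L$ given $\F_s$. So \eqref{eq:second} gives
\[
\E\operatorname{Var}\big(\sqrt tA_t^L(\phi)\,\big|\,\F_s\big)\le Ct^{-1/6}.
\]
The conditional mean is $\int\phi\sqrt t\,\Phi_{R_s}(t-s)\,\dd A_s^L$. For $t\ge4$ and all $R\ge0$,
\[
\big|\sqrt t\,\Phi_R(t-s)-\sqrt{2/\pi}\,R\big|\le C(sR+R^3)/t .
\]
Killed Brownian motion satisfies $\widehat\E[R_s;\Sigma_s]=L$ and $\widehat\E[R_s^3;\Sigma_s]=L(L^2+3s)$. Therefore
\[
\E\Big|\sqrt tA_t^L(\phi)-\sqrt{2/\pi}\int\phi R_s\,\dd A_s^L\Big|\le Ct^{-1/12}.
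\]
The last integral is a non-negative martingale in $s$, so it converges almost surely. Hence $\sqrt tA_t^L(\phi)$ converges almost surely along any sequence of real times that grows at least geometrically. On $\{\zeta_L=\infty\}$ the limit is $\int_Q\phi\,\dd M$, by (M1). Let $\phi$ range over a countable dense set.

(b) By Lemma \ref{lem:osc}, $\Prob(\max_I\theta_I^{0,t/2}>1)\le Cn^d\exp(-e^{t/2})$, which is summable. It therefore suffices to bound $\sqrt t\sum_I\xi_Ia_I^L$, where $\xi_I=\exp(2\theta_I^{t/2,t})$. The terms with $\xi_I>t^{1/10}$ have total mean $O(t^{-1/10})$ by Lemma \ref{lem:moments}. Let $Z$ be the sum of the other terms. By Lemma \ref{lem:osc}, and by \eqref{eq:second} with $s=t/2$,
\[
\E[Z|\F_{t/2}]\le C\sqrt t\,A_{t/2}^L(Q),\qquad\E\operatorname{Var}(Z|\F_{t/2})\le Ct^{1/5-1/3}.
\]
The first bound converges almost surely by the proof of (a). Borel--Cantelli completes the proof.
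\end{proof}

\subsection{The conditional law of the cell masses}
Two cells of $\Q_n$ are \emph{adjacent} if their closures meet. Given $\F_t$, the restriction of $\mu$ to a cell is independent of its restriction to the union of the non-adjacent cells.

Call a continuous function $\chi:\overline Q\times[0,\infty)\to[0,1]$ \emph{admissible} if $\chi(x,v)\le Cv^b$ for some $C$ and some $b>1$. For such $\chi$ set
\[
\overline\chi(x)=c_d\int_0^\infty\chi(x,v)\frac{\dd v}{v^2},\qquad\mu(\overline\chi)=\int_Q\overline\chi\,\dd\mu .
\]

\begin{lem}\label{lem:cell}
Let $b>1$. Uniformly in $n$, $I\in\Q_n$, $z>0$ and $0\le s\le t$,
\begin{gather}
\Prob(\mu(I)>z|\F_t)\le Cw_I/z,\qquad\E[\min(\mu(I),z)^b|\F_t]\le C_bz^{b-1}w_I,\label{eq:weak}\\
\Prob(M^{(s)}(I)>z)\le C|I|/z .\label{eq:uncond}
\end{gather}
Let $\chi$ be admissible and $Y_I=\chi(x_I,\mu(I)/z)$. Then $\E[Y_I|\F_t]\le Cw_I/z$. Moreover, for each $\eps>0$ and for adjacent $I\ne J$,
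\begin{gather}
\Big|\E[Y_I|\F_t]-\frac{\overline\chi(x_I)}z\int_IfW_t\,\dd x\Big|\le\eps\,\frac{e^{2\theta_I}a_I}z+C_\eps\Big(\frac{w_I}z\Big)^p,\label{eq:mean}\\
\E[Y_I|\F_t]^2\le C(w_I/z)^p,\qquad\E[Y_IY_J|\F_t]\le C(w_I^p+w_J^p)/z^p.\label{eq:pair}
\end{gather}
\end{lem}
\begin{proof}
Put $m_I=\int_IfW_t\,\dd x$. By (M2), $\mu(I)=m_I\int_Q\phi_I\,\dd M'$. Here $M'$ is a copy of $M$ independent of $\F_t$, and $\phi_I$ is the probability density on $Q$ obtained by rescaling $fW_t|_I$. In particular $\mu(I)\le Cw_IM'(Q)$.

By (M3), $\Prob(M(Q)>u)\le C/u$ for all $u>0$. This gives the first bound in \eqref{eq:weak}. The second bound and the bound on $\E[Y_I|\F_t]$ follow by integration. The same argument gives \eqref{eq:uncond}, because $\E\sup_I(W_t/W_s)\le\widehat\E_{x_I,t}\exp(\theta_I^{s,t})\le C$. The first bound in \eqref{eq:pair} follows from $\min(1,v)^2\le v^p$. The second follows from $\chi(x,v)\le Cv^{p/2}$ and (M4).

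For \eqref{eq:mean}, note that both terms on the left are at most $Cw_I/z$. This settles the case $\theta_I>K$ if $K=K(\eps)$ is large. It also settles the case $m_I>\eta z$, for any fixed $\eta>0$.

If $\theta_I\le K$, then $\log\phi_I$ lies in a fixed compact subset of $C(\overline Q)$. Comparison with a finite net shows that (M3) holds uniformly on this set. So the measure $(z/m_I)\Prob(\mu(I)/z\in\cdot\,|\F_t)$ gives $(v,\infty)$ a mass that is at most $C_K/v$. For each $v$, this mass tends to $c_d/v$ uniformly as $m_I/z\to0$. Since $\chi$ is admissible, the integral of $\chi(x,\cdot)$ against this measure tends to $\overline\chi(x)$, uniformly in $x$. Choosing $\eta$ small finishes the proof.
\end{proof}

\begin{prop}\label{prop:poisson}
Let $\chi$ be admissible, let $(n_k)$ be lacunary, and let $u_k=t_k^{o(1)}$ be deterministic. Put $z=u/\sqrt t$. Almost surely along the sequence,
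\[
\E\Big[\prod_{I\in\Q_n}\big(1-\chi(x_I,\mu(I)/z)\big)\,\Big|\,\F_t\Big]=\exp\Big(-\frac{\mu(\overline\chi)+o(1)}u\Big)+O(t^{-\delta/2}).
\]
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:CS} conditionally on $\F_t$. By \eqref{eq:pair} and Lemma \ref{lem:as}(c), the error is at most $C\sum_I(w_I/z)^p=O(u^{-p}t^{-\delta})$. By \eqref{eq:mean} and the three parts of Lemma \ref{lem:as}, $u\sum_I\E[Y_I|\F_t]\to\mu(\overline\chi)$.
\end{proof}

\section{Analysis of $\beta$-variations in law}\label{sec:law}
\subsection{Proof of Theorem \ref{thm:tail}}
Write $\Theta=\Theta_n(u)$, $z=u/\sqrt t$ and $L_0=\gamma^{-1}\log u$. Then $\Theta=c_d\Phi_{L_0}(t)/z\ge c/u$ for $u\ge e$. For finite $\beta$, a random measure $\nu$ and $\psi\in C(\overline Q)$, define
\[
F^\nu_{n,u}(\psi)=\Theta^{-1}\,\E\big[1-\exp\big(-z^{-\beta}\|e^\psi\nu\|_{n,\beta}^\beta\big)\big].
\]
All limits in this subsection are as $u\to\infty$, uniformly in $n\ge2$.

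\paragraph{Step 1: the reference field.} We claim that
\begin{equation}\label{eq:ref}
F_{n,u}^M(\log f)\to\Gamma(1-\alpha)\int_Qf\,\dd x .
\end{equation}
Take $\chi(v)=1-e^{-v^\beta}$, so that $\overline\chi=c_d\Gamma(1-\alpha)$. With $Y_I=\chi(\mu(I)/z)$, we must estimate $\E[1-\prod_I(1-Y_I)]$.

Fix $\eps\in(0,1/2)$. We use two barriers $L_\pm=(1\pm\eps)L_0$, and abbreviate $A^\pm=A_t^{L_\pm}$ and $a_I^\pm=a_I^{L_\pm}$. Concavity of $\erf$ gives $\Phi_{L_\pm}(t)=(1+O(\eps))\Phi_{L_0}(t)$. Let $\Omega=\{\zeta_{L_+}>t\}\in\F_t$. By Lemmas \ref{lem:barrier} and \ref{lem:moments},
\begin{equation}\label{eq:negl}
\Prob(\Omega^c)+z^{-2}\E[A^-(Q)^2]\le CL_0u^{-1-\eps},\qquad
\E\sum_I(e^{\theta_I}a_I^-/z)^p\le CL_0u^{-1-\eps(p-1)} .
\end{equation}
Both bounds are $o(\Theta)$. By Cauchy--Schwarz, $z^{-1}\E[A^-(Q);\Omega^c]=o(\Theta)$ as well. On $\Omega$ we have $A^-(f)\le\int_QfW_t\,\dd x=A^+(f)$. Therefore
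\begin{equation}\label{eq:main}
\frac{c_d}z\,\E\Big[\int_QfW_t\,\dd x;\Omega\Big]=\Big(\int_Qf\,\dd x+O(\eps)+o(1)\Big)\Theta .
\end{equation}

Let $\mathcal R$ be the $\F_t$-measurable set of cells with $e^{\theta_I}\le\eps^{-1/2}$ and $a_I\le2a_I^-$. On $\Omega$, a cell outside $\mathcal R$ satisfies
\[
w_I\le\eps^{1/2}e^{2\theta_I}a_I^++2\eps^{-1/2}(a_I^+-a_I^-).
\]
Hence $z^{-1}\E[\sum_{I\notin\mathcal R}w_I;\Omega]\le C\sqrt\eps\,\Theta$ by \eqref{eq:first}. These cells therefore contribute $O(\sqrt\eps\,\Theta)$ both to \eqref{eq:main} and to $\E[\sum_IY_I;\Omega]$.

A cell in $\mathcal R$ satisfies $w_I\le2e^{\theta_I}a_I^-\le2\eps^{-1/2}a_I^-$. So \eqref{eq:mean}, \eqref{eq:first}, \eqref{eq:negl} and \eqref{eq:main} yield
\[
\E\Big[\sum_{I\in\mathcal R}Y_I;\Omega\Big]=\Big(\Gamma(1-\alpha)\int_Qf\,\dd x+O(\sqrt\eps)+o(1)\Big)\Theta .
\]
Using conditional independence for non-adjacent pairs and \eqref{eq:pair} for adjacent ones,
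\[
\E\sum_{I\ne J\in\mathcal R}Y_IY_J\le C\eps^{-1}z^{-2}\E[A^-(Q)^2]+C\,\E\sum_I(e^{\theta_I}a_I^-/z)^p=o(\Theta).
\]
Finally,
\[
\sum_{I\in\mathcal R}Y_I-\sum_{I\ne J\in\mathcal R}Y_IY_J\le1-\prod_I(1-Y_I)\le\min\Big(1,\sum_IY_I\Big).
\]
Letting $u\to\infty$ and then $\eps\to0$ proves \eqref{eq:ref}.

\paragraph{Step 2: general fields.} Let $\mu$ now be the chaos of $G$. Since $1-e^{-cx}\le c(1-e^{-x})$ for $c\ge1$,
\begin{equation}\label{eq:lip}
F^\nu_{n,u}(\psi)\le e^{\beta\|\psi-\psi'\|_\infty}F^\nu_{n,u}(\psi').
\end{equation}
By \eqref{eq:coupling}, independence, \eqref{eq:ref} and dominated convergence,
\begin{equation}\label{eq:conv}
\E F^\mu_{n,u}(\psi+\overline G_-)=\E F^M_{n,u}(\psi+\overline G_+)\to\Gamma(1-\alpha)\int_Qe^\psi\dd x .
\end{equation}
It remains to undo the averaging over $G_-$.

Take any sequence $(n_k,u_k)$ with $u_k\to\infty$. By \eqref{eq:lip} and \eqref{eq:conv}, the functionals $F^\mu_{n_k,u_k}$ are bounded and equicontinuous on bounded subsets of the separable space $C(\overline Q)$. So a subsequence converges pointwise to some $F$. Set
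\[
\Psi(\psi)=F(\psi)-\Gamma(1-\alpha)\int_Qe^\psi\dd x .
\]
This functional is continuous and is $O(e^{\beta\|\psi\|_\infty})$. By \eqref{eq:conv}, $\E\Psi(\psi+\gamma G_-)=0$ for every $\psi\in C(\overline Q)$.

The Cameron--Martin theorem now gives $\E[\Psi(\gamma G_-)e^\xi]=0$ for every finite linear combination $\xi$ of values of $G_-$. Such exponentials span a dense subspace of $L^2(\sigma(G_-))$, so $\Psi(\gamma G_-)=0$ almost surely. The support of a centred Gaussian measure contains $0$, and hence $\Psi(0)=0$. This proves \eqref{eq:laplace}, with $q=u^{-\beta}$.

\paragraph{Step 3: tails.} Let $N_\beta=\|\mu\|_{n,\beta}/z$. Concavity of $\erf$ shows that $\Theta_n(cu)/\Theta_n(u)\to1/c$ for each $c>0$. For finite $\beta$ and every $\lambda>0$, \eqref{eq:laplace} therefore gives
\[
\int_0^\infty e^{-\lambda v}\,\frac{\Prob(N_\beta^\beta>v)}{\Theta}\,\dd v\to\Gamma(1-\alpha)\lambda^{\alpha-1}=\int_0^\infty e^{-\lambda v}v^{-\alpha}\dd v .
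\]
Apply the continuity theorem for Laplace transforms along an arbitrary sequence $(n_k,u_k)$. Since the tails are monotone, we get $\Prob(N_\beta>v)/\Theta\to1/v$ for all $v>0$.

For $\beta=\infty$, use $N_\infty\le N_3\le N_2$ and $N_3^3\le N_\infty N_2^2$. The upper bound in \eqref{eq:tail} is immediate. By the finite case, $\Prob(N_3\le v<N_2)=o(\Theta)$ for each $v$. Fix $c>1$. If $c^{j-1}<N_3\le N_2\le c^j$ for some $j\ge3$, then $N_\infty>1$. Summing over $3\le j\le J$ gives $\liminf\Prob(N_\infty>1)/\Theta\ge c^{-2}-c^{-J}$. Let $J\to\infty$ and then $c\to1$. \qed

\subsection{Proof of Theorem \ref{thm:multi}}
Here $z=T^{-1/2}$. We first show that a cell with mass of order $z$ carries almost all the mass of a much larger ball.

\begin{lem}\label{lem:isolation}
Suppose that $t/T\to s$ and $r=e^{-s_0T}$, where $0<s_0<s$. For each $\eta>0$,
\[
\Prob\Big(\exists I\in\Q_n:\ \mu(I)>\eta z,\ \ \mu\big((Q\cap B(x_I,r))\setminus I\big)>\eta z\Big)\to0 .
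\]
\end{lem}
\begin{proof}
Put $\eta'=3^{-d}\eta/2$. By \eqref{eq:pair} and Lemma \ref{lem:as}(c), with probability tending to one no two distinct adjacent cells both have mass above $\eta'z$. In that case the event in the statement requires mass above $\eta z/2$ in the part of the ball covered by cells not adjacent to $I$. Given $\F_t$, this mass is independent of $\mu(I)$. By \eqref{eq:weak}, the conditional probability that this happens for some $I$ with $\mu(I)>\eta z$ is at most $C_\eta\E[Z|\F_t]$, where
\[
Z=\sqrt T\sum_Iw_I\ind_{\{x_I\in B\}},\qquad B=\{x:\mu(Q\cap B(x,r))>\eta z/2\}.
\]

Each point of $B$ is within distance $r$ of a cell of $\Q_{\lfloor1/r\rfloor}$ with mass above $\eta'z$. The number of such cells is tight, by \eqref{eq:weak} and \eqref{eq:W}. So $B$ is covered by a tight number of balls of radius $Cr$.

For every $K$ we have $w_I\le e^Ka_I+e^{-K}e^{2\theta_I}a_I$. Since $M$ has no atoms, Lemma \ref{lem:as}(a),(b) gives $\sup_x\sqrt T\sum_{x_I\in B(x,Cr)}w_I\to0$ in probability. Thus $Z\to0$ in probability. As $Z$ is bounded by the tight $\F_t$-measurable variable $\sqrt T\W_n$, also $\E[Z|\F_t]\to0$ in probability.
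\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
First take $\mu=M$. Let $\tau_i=s_i^{-1/2}$ and $\tau_{m+1}=0$. Let $\psi_1,\dots,\psi_m\ge0$ be continuous and compactly supported in $\overline Q\times(\eta_0,\infty)$, for some $\eta_0>0$. Define the admissible functions
\[
\chi_i=e^{-(\psi_1+\dots+\psi_{i-1})}(1-e^{-\psi_i}),\qquad\text{so that}\qquad\sum_{i\le j}\chi_i=1-e^{-(\psi_1+\dots+\psi_j)} .
\]
Abbreviate $\psi_i(J)=\psi_i(x_J,\mu(J)/z)$, and likewise for $\chi_i$. For $I\in\Q_{n_1}$ set
\[
Y_I=1-\exp\Big(-\sum_{i\le m}\ \sum_{J\in\Q_{n_i},\,J\subset I}\psi_i(J)\Big),\qquad
Y_I^i=1-\prod_{J\in\Q_{n_i},\,J\subset I}(1-\chi_i(J)).
\]
These variables depend only on $\mu|_I$, and they vanish unless $\mu(I)>\eta_0z$. By \eqref{eq:pair} and Lemma \ref{lem:as}(c), Lemma \ref{lem:CS} applies to each of these $m+1$ families given $\F_{t_1}$, with an error tending to $0$ in probability. Let $N$ be the number of $I\in\Q_{n_1}$ with $\mu(I)>\eta_0z$. By \eqref{eq:weak}, \eqref{eq:W} and conditional independence, $\E[N^2|\F_{t_1}]$ is tight.

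We claim that
\begin{equation}\label{eq:linear}
\sum_I\Big|Y_I-\sum_iY_I^i\Big|\to0\quad\text{in probability}.
\end{equation}
Fix $\eta<\eta_0$, and call a cell of any of the $m$ grids \emph{large} if its mass exceeds $\eta z$. For $i<j$, the cells of $\Q_{n_j}$ not contained in a cell of $\Q_{n_i}$ have total volume at most $dn_i/n_j$. By \eqref{eq:uncond} and Lemma \ref{lem:isolation}, with probability tending to one every large cell $J$ has two properties:
\begin{itemize}
\item it is contained in a cell of each coarser grid;
\item $\mu((Q\cap B(x_J,e^{-s_1T/2}))\setminus J)\le\eta z$.
\end{itemize}
On this event let $I\in\Q_{n_1}$ be large, and let $j$ be the last index for which $I$ contains a large cell of $\Q_{n_j}$. For each $i\le j$, the cell $I$ then contains exactly one large cell of $\Q_{n_i}$, whose mass is within $\eta z$ of $\mu(I)$. By uniform continuity, $Y_I$ and $\sum_iY_I^i$ both equal $1-e^{-(\psi_1+\dots+\psi_j)(I)}$, up to an error that vanishes as $T\to\infty$ and then $\eta\to0$. Since $N$ is tight, \eqref{eq:linear} follows. The sum in \eqref{eq:linear} is at most $mN$, so its conditional expectation given $\F_{t_1}$ also tends to $0$ in probability.

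By Proposition \ref{prop:poisson},
\[
\E\Big[\prod_{J\in\Q_{n_i}}(1-\chi_i(J))\,\Big|\,\F_{t_i}\Big]\to e^{-\tau_i\mu(\overline\chi_i)}\quad\text{in }L^1 .
\]
By the tower property and martingale convergence, the same holds with $\F_{t_1}$ in place of $\F_{t_i}$. The product equals $\prod_I(1-Y_I^i)$ with probability tending to one. Lemma \ref{lem:CS} therefore identifies the conditional means: $\sum_I\E[Y_I^i|\F_{t_1}]\to\tau_i\mu(\overline\chi_i)$ in probability. Using \eqref{eq:linear} and applying Lemma \ref{lem:CS} to $(Y_I)$, we obtain
\begin{equation}\label{eq:joint}
\E\Big[\exp\Big(-\sum_i\sum_{J\in\Q_{n_i}}\psi_i(J)\Big)\,\Big|\,\F_{t_1}\Big]\to\exp\Big(-\sum_i\tau_i\mu(\overline\chi_i)\Big)\quad\text{in }L^1 .
\end{equation}
Summation by parts gives
\[
\sum_i\tau_i\mu(\overline\chi_i)=\sum_j(\tau_j-\tau_{j+1})\int\big(1-e^{-(\psi_1+\dots+\psi_j)}\big)\,c_d\,\mu(\dd x)\frac{\dd v}{v^2}.
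\]
So the limit in \eqref{eq:joint} is the conditional Laplace functional of $(\Pi_{\tau_i})_i$. Testing \eqref{eq:joint} against bounded $\F_s$-measurable variables and letting $s\to\infty$ proves stable convergence with respect to $\F_\infty$. The point processes are $\F_\infty$-measurable, so the convergence is also stable with respect to any larger $\sigma$-field.

For the power sums, \eqref{eq:weak} gives, at each of the $m$ scales,
\[
\E\Big[\sum_I\min(\mu(I)/z,\eps)^\beta\,\Big|\,\F_t\Big]\le C\eps^{\beta-1}\sqrt T\W_n,\qquad
\Prob\big(\|\mu\|_{n,\infty}>z/\eps\,\big|\,\F_t\big)\le C\eps\sqrt T\W_n .
\]
Thus masses outside $[\eps z,z/\eps]$ are negligible as $\eps\to0$. By (M1), the limit has no point at a discontinuity of the test function. The continuous mapping theorem gives the second assertion.

For a general field, $\mu=e^HM$, so $\mu(I)=(1+o(1))e^{H(x_I)}M(I)$ uniformly in $I$. By stability, the convergence for $M$ holds jointly with $(G,H)$. The map $(x,v)\mapsto(x,e^{H(x)}v)$ sends $M(\dd x)v^{-2}\dd v$ to $\mu(\dd x)v^{-2}\dd v$, and the truncation errors change by a bounded factor. This completes the proof.
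\end{proof}

\section{Almost-sure envelopes}\label{sec:as}
It suffices to prove Theorems \ref{thm:upper}, \ref{thm:lower} and \ref{thm:modulus} for $\mu=fM$ with deterministic $f$. Indeed, they then hold simultaneously for a countable dense set of $f$. All quantities involved are monotone and homogeneous in the measure, and for each $\eps>0$ some $f$ in this set satisfies $e^{-\eps}f\le e^H\le e^\eps f$.

\subsection{A recurrence lemma}
The variable $\|\mu\|_{n,\beta}$ depends on all scales of the field, so the conditional Borel--Cantelli lemma does not apply to it directly. We first approximate it by a variable that is known at the next scale, as \cite{CCFG2026} do for Fourier coefficients.

\begin{lem}\label{lem:recurrence}
Let $\beta\in(1,\infty]$, and let $(n_k)$ be lacunary with $n_k$ dividing $n_{k+1}$. Let $\mathcal J_k$ be deterministic intervals. Let $y_k,q_k>0$ satisfy $\sum_kq_k=\infty$ and $q_k\ge t_k^{-1/9}$ for large $k$. Suppose that, on an event $\Omega_0$,
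\[
\Prob\big(\|\mu\|_{n_k,\beta}\in\mathcal J_k\,\big|\,\F_{t_k}\big)\ge q_k\quad\text{for all large }k.
\]
Let $B_k=\{\dist(\|\mu\|_{n_k,\beta},\mathcal J_k)\le2y_k\}$. Then, with $C_L$ independent of the sequences,
\[
\Prob\big(\Omega_0,\ \zeta_L=\infty,\ \text{only finitely many $B_k$ occur}\big)\le C_L\limsup_k\frac1{q_ky_k\sqrt{t_{k+1}}}.
\]
\end{lem}
\begin{proof}
Write $\mathcal G_k=\F_{t_k}$ and $b=\min(\beta,2)$. For $I\in\Q_{n_k}$ let
\[
U_I=\sum_{J\in\Q_{n_{k+1}},\,J\subset I}\min(\mu(J),y_k).
\]
Let $Z_k$ be the $\ell^\beta$ norm of $(\E[U_I|\mathcal G_{k+1}])_I$. Split $\Q_{n_{k+1}}$ into $2^d$ classes of mutually non-adjacent cells. Independent centred variables satisfy the von Bahr--Esseen inequality $\E|\sum\xi_j|^b\le2\sum\E|\xi_j|^b$. Applying it in each class and using \eqref{eq:weak}, we get
\[
\E\Big[\sum_I\big|U_I-\E[U_I|\mathcal G_{k+1}]\big|^b\,\Big|\,\mathcal G_{k+1}\Big]\le Cy_k^{b-1}\W_{n_{k+1}} .
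\]
Also $U_I=\mu(I)$ for all $I$, unless some $\mu(J)$ exceeds $y_k$. The $\ell^\beta$ norm is at most the $\ell^b$ norm. So the event $E_k=\{|\|\mu\|_{n_k,\beta}-Z_k|>y_k\}$ satisfies $\Prob(E_k|\mathcal G_{k+1})\le C\W_{n_{k+1}}/y_k$. By \eqref{eq:W} and Lemma \ref{lem:barrier},
\[
\Prob(E_k,\ \zeta_L>t_k)\le C_L\Big(\frac1{y_k\sqrt{t_{k+1}}}+t_k^{-1/8}\Big).
\]
Let $D_k=\{\zeta_L\le t_k\}\cup\{\Prob(E_k|\mathcal G_k)\le q_k/6\}$. By Markov's inequality and Lemma \ref{lem:BC}(ii), $\sum_kq_k\ind_{D_k}=\infty$ outside an event whose probability obeys the bound in the statement.

Now consider the $\mathcal G_{k+1}$-measurable events
\[
B_k'=\{\dist(Z_k,\mathcal J_k)\le y_k\}\cap\{\Prob(E_k|\mathcal G_{k+1})\le1/2\}.
\]
On $\Omega_0\cap\{\zeta_L=\infty\}\cap D_k$ and for large $k$,
\[
\Prob(B_k'|\mathcal G_k)\ge q_k-3\Prob(E_k|\mathcal G_k)\ge q_k/2 .
\]
By the conditional Borel--Cantelli lemma, infinitely many $B_k'$ occur on $\Omega_0\cap\{\zeta_L=\infty\}$, outside the exceptional event. On $B_k'$ we have $\Prob(B_k|\mathcal G_{k+1})\ge1/2$. So for each $m$, $\Prob(\bigcup_{j\ge m}B_j|\mathcal G_{k+1})\ge1/2$ for infinitely many $k$. L\'evy's zero--one law shows that $\bigcup_{j\ge m}B_j$ occurs.
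\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}
\paragraph{Convergent case.} If $n'\ge n$, each cell of $\Q_{n'}$ meets at most $2^d$ cells of $\Q_n$. Passing through the common refinement of the two grids gives $\|\mu\|_{n',\beta}\le2^d\|\mu\|_{n,\beta}$.

Let $b=\min(\beta,2)$. If $\|\mu\|_{n,\beta}>z$, then $\sum_I\min(\mu(I),z)^b\ge z^b$. Hence \eqref{eq:weak} and \eqref{eq:W} give
\[
\Prob(\|\mu\|_{n,\beta}>z,\ \zeta_L=\infty)\le CL/(z\sqrt t).
\]
Take $n_k=2^{2^k}$. Since $\varphi$ is non-increasing and the integral converges, $\sum_k(\sqrt{t_k}\,\varphi(t_{k+1}))^{-1}<\infty$. By Borel--Cantelli, $\|\mu\|_{n_k,\beta}=o(\varphi(t_{k+1}))$ almost surely. The comparison above extends this to all $n\in[n_k,n_{k+1}]$.

\paragraph{Divergent case.} We may take $\beta=\infty$. It suffices to show that the limsup is at least $1/2$, since this can be applied to all multiples of $\varphi$.

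Fix an integer $K\ge2$. Let $n_k=2^{K^k}$ and $u_k=\max(1,\sqrt{t_k}\,\varphi(t_k))$. Monotonicity of $\varphi$ gives $\sum_k1/u_k=\infty$. Discard the indices with $u_k>k^2$. The series still diverges, consecutive times still have ratio at least $K$, and now $u_k=t_k^{o(1)}$. Put $z_k=u_k/\sqrt{t_k}\ge\varphi(t_k)$.

Apply Proposition \ref{prop:poisson} with $\ind_{[2,\infty)}\le\chi\le\ind_{(1,\infty)}$. Almost surely, for large $k$,
\[
\Prob(\|\mu\|_{n_k,\infty}>z_k|\F_{t_k})\ge1-e^{-c_d\mu(Q)/(3u_k)}-O(t_k^{-\delta/2}).
\]
On $\Omega_0=\{1-e^{-c_d\mu(Q)/3}>2\eps\}$, this is eventually at least $q_k=\eps/u_k$. Lemma \ref{lem:recurrence} with $\mathcal J_k=(z_k,\infty)$ and $y_k=z_k/4$ gives
\[
\Prob\Big(\Omega_0,\ \zeta_L=\infty,\ \limsup_n\frac{\|\mu\|_{n,\infty}}{\varphi(\log n)}<\frac12\Big)\le\frac{4C_L}{\eps\sqrt K}.
\]
Let $K\to\infty$, then $L\to\infty$ and $\eps\to0$. \qed

\subsection{Proofs of Theorems \ref{thm:lower} and \ref{thm:modulus}}
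The grids $\Q_n$ are not nested, so an exceptional grid could reduce the variation by cutting through many of the largest masses. The next lemma rules this out. Call $J\in\Q_n$ \emph{heavy} if $\mu(J)>t^{-1/2}/\log t$. Say that another grid \emph{cuts} $J$ if none of its cells contains $J$.

\begin{lem}\label{lem:cut}
\begin{itemize}
\item[(i)] Along any lacunary sequence, almost surely for large $k$, distinct heavy cells of $\Q_{n_k}$ are at distance at least $e^{-\sqrt{t_k}}$.
\item[(ii)] Let $\eps\in(0,1)$, $n_k=\lceil\exp((1+\eps)^k)\rceil$ and $m=\lceil2/\eps\rceil$. Almost surely for large $k$, each grid $\Q_n$ with $n\le n_{k-1}$ cuts fewer than $m$ heavy cells of $\Q_{n_k}$.
\end{itemize}
\end{lem}
\begin{proof}
Work on $\{\zeta_L=\infty\}$, and write $t=t_k$, $s=\sqrt t$ and $y=t^{-1/2}/\log t$.

(i) By \eqref{eq:pair} and \eqref{eq:pth}, two distinct adjacent cells are heavy with probability $O(t^{-\delta})$. By \eqref{eq:weak} and \eqref{eq:first}, some cell with $e^{\theta_J}>t^{1/20}$ is heavy with probability $O(t^{-1/20}\log t)$. For the remaining pairs at distance less than $e^{-s}$, conditional independence, \eqref{eq:weak} and \eqref{eq:second} give the bound $O(t^{1/10-1/6}\log^2t)$. All three bounds are summable.

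(ii) We have $W_s\le e^{ds+\gamma L}$ on $Q$, so a heavy cell $J$ satisfies $M^{(s)}(J)>c_Le^{-ds}y$. These last events are independent for cells at mutual distance at least $e^{-s}$. The cells cut by $\Q_n$ have total volume at most $dn_{k-1}/n_k$. By \eqref{eq:uncond}, the probability that some $\Q_n$ with $n\le n_{k-1}$ cuts $m$ heavy cells separated in this way is at most
\[
n_{k-1}\Big(\frac{C_Le^{ds}\,n_{k-1}}{y\,n_k}\Big)^m=\exp\big((1-m\eps+o(1))\,t_{k-1}\big).
\]
This is summable. Together with (i), it proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Set
\begin{gather*}
h=\log\log t,\qquad z=\frac1{h\sqrt t},\qquad N_n=\sqrt t\,h^{1-\alpha}\|\mu\|_{n,\beta},\\
\Lambda=c_d\Gamma(1-\alpha)\mu(Q),\qquad y_*=\alpha^\alpha(1-\alpha)^{1-\alpha}\Lambda .
\end{gather*}
We must show that $\liminf N_n=y_*$. For finite $\beta$ we have $\sum_I(\mu(I)/z)^\beta=hN_n^\beta$. We use Proposition \ref{prop:poisson} with $u=1/h$. Its error term is $o(e^{-Ch})$ for every $C$.

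\emph{Lower bound.} Take $(n_k)$ as in Lemma \ref{lem:cut}(ii), so that $h_k=\log k+O(1)$. Let $\psi\ge0$ be bounded and continuous on $[0,\infty)$, and vanish near $0$. Put
\[
\chi=1-e^{-\psi},\qquad P_k=\sum_{J\in\Q_{n_k}}\psi(\mu(J)/z_k).
\]
For rational $b$, Proposition \ref{prop:poisson} gives
\[
\Prob(P_k\le bh_k|\F_{t_k})\le e^{bh_k}\E[e^{-P_k}|\F_{t_k}]=k^{b-\mu(\overline\chi)+o(1)} .
\]
By Lemma \ref{lem:BC}(i), almost surely
\begin{equation}\label{eq:Pk}
\liminf_kP_k/h_k\ge\mu(\overline\chi)-1 .
\end{equation}
For large $k$, only heavy cells contribute to $P_k$. By Lemma \ref{lem:cut}(ii), deleting the cells cut by $\Q_n$ changes $P_k$ by $O(1)$, uniformly in $n\in[n_{k-2},n_{k-1}]$. For such $n$ we have $t_k\le((1+\eps)^2+o(1))\log n$ and $h_k\sim\log\log\log n$. Only countably many choices of $\psi$ and $\eps$ are needed below.

Let $\beta<\infty$ and $\psi(v)\le\lambda v^\beta$. Superadditivity of $v^\beta$ gives $\lambda(\|\mu\|_{n,\beta}/z_k)^\beta\ge P_k-O(1)$. As $\psi\uparrow\lambda v^\beta$, we have $\mu(\overline\chi)\uparrow\Lambda\lambda^\alpha$. Letting also $\eps\to0$, we obtain
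\[
\liminf_nN_n^\beta\ge\sup_{\lambda\in\mathbb Q,\,\lambda>0}\frac{\Lambda\lambda^\alpha-1}\lambda=y_*^\beta .
\]

Let $\beta=\infty$, and take a rational $y\in(0,\Lambda)$. There is $\psi$ vanishing on $[0,y]$ with $\mu(\overline\chi)>1$. Then $P_k\to\infty$ by \eqref{eq:Pk}, so some uncut cell has mass above $yz_k$. Hence $\liminf N_n\ge y/(1+\eps)$, and so $\liminf N_n\ge\Lambda=y_*$.

\emph{Upper bound.} Now take $n_k=2^{2^{\lceil k^{1+\eps}\rceil}}$, so that $h_k=(1+\eps)\log k+O(1)$. We claim that for each $y>0$, almost surely
\begin{equation}\label{eq:LD}
\liminf_kh_k^{-1}\log\Prob(N_{n_k}\le y|\F_{t_k})\ge-(y_*/y)^{1/(1-\alpha)} .
\end{equation}
Let $0<y'<y$. For $\beta=\infty$, Proposition \ref{prop:poisson} with $\ind_{[y,\infty)}\le\chi\le\ind_{(y',\infty)}$ gives the lower bound $-\Lambda/y'$.

For finite $\beta$, Proposition \ref{prop:poisson} gives
\[
h_k^{-1}\log\E\big[\exp(-\lambda h_kN_{n_k}^\beta)\,\big|\,\F_{t_k}\big]\to-\Lambda\lambda^\alpha
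\]
almost surely for all rational $\lambda>0$, and hence for all $\lambda>0$ by monotonicity. Fix such a realisation, and choose $\lambda$ with $\alpha\Lambda\lambda^{\alpha-1}=(y')^\beta$. Tilt the conditional law of $N_{n_k}$ by $\exp(-\lambda h_kN_{n_k}^\beta)$. Chernoff's bound at nearby values of $\lambda$ shows that the tilted laws concentrate at $y'$. Undoing the tilt gives the lower bound
\[
\lambda(y')^\beta-\Lambda\lambda^\alpha=-(y_*/y')^{1/(1-\alpha)} .
\]
In both cases, letting $y'\uparrow y$ proves \eqref{eq:LD}.

On $\Omega_0=\{(1+\eps)(y_*/y)^{1/(1-\alpha)}<1\}$, the conditional probability in \eqref{eq:LD} is eventually at least $q_k=1/k$. Take $y_k=t_k^{-1/2}/k$. Then
\[
(q_ky_k\sqrt{t_{k+1}})^{-1}=k^2\sqrt{t_k/t_{k+1}}\to0 .
\]
By Lemma \ref{lem:recurrence}, almost surely on $\Omega_0$ we have $N_{n_k}\le y+2h_k/k$ infinitely often. Letting $y$ and $\eps$ range over the positive rationals gives $\liminf N_n\le y_*$.
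\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modulus}]
Covering balls by cells and cells by balls shows that $\omega(r)\asymp\|\mu\|_{\lceil1/r\rceil,\infty}$ for $r\le1$, with constants depending only on $d$. The integral test follows from Theorem \ref{thm:upper}: use monotonicity of $\varphi$ in the convergent case, and $r=1/n$ in the divergent case.

Since $\omega(r)\ge\|\mu\|_{\lceil\sqrt d/r\rceil,\infty}$, Theorem \ref{thm:lower} gives the lower bound on the liminf. For the upper bound, take the lacunary sequences from the second half of the previous proof. A ball of radius $1/(2n_k)$ meets at most $2^d$ cells of $\Q_{n_k}$, and these are mutually adjacent. By Lemma \ref{lem:cut}(i), eventually at most one of them is heavy. Hence
\[
\omega(1/(2n_k))\le\|\mu\|_{n_k,\infty}+2^dt_k^{-1/2}/\log t_k ,
\]
and the last term is $o(z_k)$.
\end{proof}

\section{The spectrum of critical LQG surfaces}\label{sec:spec}
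Let $d=2$, and recall the notation of Section \ref{sec:introspec}. Translating and dilating $D$ multiplies $\mathcal A$ by a positive constant, up to unitary equivalence. We may therefore assume that $\overline Q\subset D$. By \eqref{eq:coupling}, $\mu:=\mu_{\rm LQG}$ equals $e^HM$ on $\overline Q$ for some random continuous $H$.

\subsection{From traps to approximate eigenfunctions}
\begin{defi}
Let $\eps\in(0,1/2)$ and $\kappa>0$. An $(\eps,\kappa)$-trap for a measure $\nu$ in an open square $Q'\subset Q$ consists of a point $x$, a number $t\ge1/\eps$ and a Borel set $E\subset B(x,e^{-t})$ such that $B(x,e^{-\eps t})\subset Q'$ and
\begin{gather*}
|t\nu(E)-\kappa|\le\eps\kappa,\qquad\nu\big(B(x,e^{-\eps t})\setminus E\big)\le\eps\nu(E),\\
\iint_{E\times E}\log\frac1{|y-y'|}\,\nu(\dd y)\nu(\dd y')\le(1+\eps)\,t\,\nu(E)^2 .
\end{gather*}
\end{defi}

Suppose $\nu$ is multiplied on $Q'$ by a density between $ae^{-\eps}$ and $ae^\eps$, with $\eps$ small. Then an $(\eps,\kappa)$-trap becomes a $(C\eps,a\kappa)$-trap, where $C$ is an absolute constant.

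\begin{lem}\label{lem:weyl}
If $\mu$ has $(\eps,\kappa)$-traps for arbitrarily small $\eps$, then $\pi/\kappa\in\sigma(\mathcal A)$.
\end{lem}
\begin{proof}
Let $\lambda=\pi/\kappa$. Given a trap, put $m=\mu(E)$ and $\nu=m^{-1}\mu|_E$. Let $\sigma_r$ be the uniform probability measure on $\partial B(x,e^{-r})$. Define
\[
u(y)=\frac{\big(\min(t,-\log|y-x|)-\eps t\big)_+}{(1-\eps)t}.
\]
This function is Lipschitz and compactly supported in $D$, so $u\in\mathcal D$. Also $0\le u\le1$, $u=1$ on $E$, and $\|u\|_{\mathcal D}^2\ge\mathcal E(u,u)=k$, where $k=\pi/((1-\eps)t)$. For $v\in C_c^\infty(D)$ we have $\mathcal E(u,v)=k(\sigma_t(v)-\sigma_{\eps t}(v))$. Therefore
\begin{equation}\label{eq:quasi}
\mathcal E(u,v)-\lambda\langle u,v\rangle_\mu=(k-\lambda m)\sigma_t(v)-k\sigma_{\eps t}(v)+\lambda m(\sigma_t-\nu)(v)-\lambda\int_{E^c}uv\,\dd\mu .
\end{equation}

The Green function satisfies $G_D(y,y')=-\log|y-y'|+O(1)$ on $\overline Q\times\overline Q$. Any signed measure $\xi$ on $\overline Q$ of finite energy satisfies
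\[
|\xi(v)|^2\le\pi^{-1}\mathcal E(v,v)\iint G_D\,\dd\xi\,\dd\xi .
\]
The energy of $\sigma_r$ is $r+O(1)$. The logarithmic potential of $\sigma_t$ equals $t$ on $E$. So the energy of $\sigma_t-\nu$ is at most $t-2t+(1+\eps)t+O(1)=O(\eps t)$. Moreover $k-\lambda m=O(\eps/t)$, and the last integral in \eqref{eq:quasi} is at most $\sqrt{\eps m}\,\|v\|_{L^2(\mu)}$ in absolute value. Altogether,
\[
|\mathcal E(u,v)-\lambda\langle u,v\rangle_\mu|\le C\sqrt{\eps/t}\,\|v\|_{\mathcal D}\le C\sqrt\eps\,\|u\|_{\mathcal D}\|v\|_{\mathcal D},
\]
with $C=C(\kappa,D)$. By density this holds for all $v\in\mathcal D$.

Thus $w=(\mathcal A+1)^{1/2}u\neq0$ satisfies $\|(\mathcal A-\lambda)(\mathcal A+1)^{-1}w\|\le C\sqrt\eps\|w\|$. If $\lambda\notin\sigma(\mathcal A)$, then $|a-\lambda|/(a+1)$ is bounded away from zero for $a\in\sigma(\mathcal A)$. For small $\eps$ this contradicts the spectral theorem.
\end{proof}

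\subsection{Existence of traps}
\begin{lem}\label{lem:trap}
For $\eps\in(0,1/2)$ there is $c(\eps)>0$ such that, for every open square $Q'\subset Q$ and every $v\in(0,1/2)$,
\[
\liminf_{T\to\infty}\Prob\big(M\text{ has an $(\eps,v\sqrt T)$-trap in $Q'$ with }t=T\big)\ge1-\E\,e^{-c(\eps)M(Q')/v}.
\]
\end{lem}
\begin{proof}
Let $z=T^{-1/2}$, $s_1=1+\eps/4$ and $s_2=1+\eps/2$. Let $\Q(s)$ denote the dyadic grid $\Q_n$ with $n=2^{\lceil sT/\log2\rceil}$. For $\eta>0$, call $I\in\Q(s_1)$ a \emph{candidate} if
\begin{itemize}
\item $B(x_I,e^{-\eps T})\subset Q'$ and $|M(I)-vz|<\eps vz/2$;
\item every cell of $\Q(s_2)$ inside $I$ has mass at most $\eta z$.
\end{itemize}
Apply Theorem \ref{thm:multi} to $M$. Given $M$, the number of points of $\Pi$ in
\[
Q'\times(s_2^{-1/2},s_1^{-1/2})\times(v-\eps v/2,\ v+\eps v/2)
\]
is Poisson, with a mean of the form $c(\eps)M(Q')/v$. Such a point appears in $\Pi_{1/\sqrt{s_1}}$. Since $M$ has no atoms, $\Pi_{1/\sqrt{s_2}}$ has no point at the same location. So for every $\eta>0$, the liminf of the probability that a candidate exists is at least the bound in the statement.

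To control the energy, we remove the concentrations of mass at much finer scales. For $k_0\ge1$, let $F$ be the union over $k\ge k_0$ of the cells $J\in\Q(4^k)$ with $4^{-k}z<M(J)\le z$. Let
\[
Z=\sum_{k\ge k_0}4^k\sum_{J\in\Q(4^k)}\min(M(J),4^{-k}z)^2 .
\]
Integrating the tail bound in \eqref{eq:weak} and using \eqref{eq:W}, we get
\[
\E[M(F);\zeta_L=\infty]\le CLz\sum_{k\ge k_0}k2^{-k},\qquad\E[Z;\zeta_L=\infty]\le CLz^2\sum_{k\ge k_0}2^{-k}.
\]
Given $\eta_1>0$, choose $L$ and then $k_0$ so that $M(F)\le\eta_1z$ and $Z\le\eta_1z^2$ with probability at least $1-\eta_1$. Then set $\eta=4^{-k_0}\eta_1$. By Lemma \ref{lem:isolation}, with probability tending to one every candidate also satisfies $M(B(x_I,e^{-\eps T})\setminus I)\le\eta_1z$.

On these events let $I$ be a candidate, and set $E=I\setminus F$. For large $T$ we have $E\subset B(x_I,e^{-T})$. The first two trap inequalities hold if $\eta_1\le\eps v/8$.

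Since $M(I)\le z$, we have $M(E\cap J)\le\min(M(J),4^{-k}z)$ for all $J\in\Q(4^k)$ with $k\ge k_0$. For $r\ge sT$, the pairs in $E\times E$ at distance less than $e^{-r}$ have $M\otimes M$-measure at most $C\sum_{J\in\Q(s)}M(E\cap J)^2$. Integrate this measure in $r$ over $[0,s_2T]$, over $[s_2T,4^{k_0}T]$, and over the intervals $[4^kT,4^{k+1}T]$ for $k\ge k_0$. This gives
\[
\iint_{E\times E}\log\frac1{|y-y'|}\,\dd M\,\dd M\le s_2TM(E)^2+C4^{k_0}T\eta z^2+CTZ\le T\big(s_2M(E)^2+C\eta_1z^2\big).
\]
The third trap inequality follows if $\eta_1$ is small compared with $\eps v^2$. Letting $\eta_1\to0$ proves the lemma.
\end{proof}

The parameter $v\sqrt T$ of these traps tends to infinity. To obtain a prescribed value $\kappa$, we apply the lemma inside a square that carries very little mass.

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
Fix $\kappa>0$ and a small $\eps>0$. We claim that, for an absolute constant $C$,
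\begin{equation}\label{eq:traps}
\Prob\big(M\text{ has a $(C\eps,\kappa)$-trap in }e^{-s}Q\big)\to1\qquad\text{as }s\to\infty .
\end{equation}
Let $r\in(0,1)$ and $v\in(0,1/2)$. By (M2), $M'=e^{2s}M^{(s)}(e^{-s}\cdot)$ is a copy of $M$ independent of $\F_s$. Set
\[
a=e^{-2s}W_s(0),\qquad T=\Big(\frac{\kappa}{av}\Big)^2 .
\]
These variables are $\F_s$-measurable. Almost surely $a=e^{-4s+o(s)}$, so $T/s\to\infty$.

By Lemma \ref{lem:osc}, outside an event of probability $O(r/\eps)$ we have $e^{-\eps}\le W_s/W_s(0)\le e^\eps$ on $re^{-s}Q$. Suppose that this holds, that $s\le\eps T$, and that $(x,T,E)$ is an $(\eps,v\sqrt T)$-trap for $M'$ in $rQ$. Since $av\sqrt T=\kappa$, the triple $(e^{-s}x,\,T+s,\,e^{-s}E)$ is then a $(C\eps,\kappa)$-trap for $M$ in $e^{-s}Q$.

Apply Lemma \ref{lem:trap} conditionally on $\F_s$, and use Fatou's lemma. The liminf of the probability in \eqref{eq:traps} is at least
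\[
1-\E\,e^{-c(\eps)M(rQ)/v}-O(r/\eps).
\]
Letting $v\to0$ and then $r\to0$ proves \eqref{eq:traps}.

Thus, almost surely, for all rational $\kappa>0$ and all small rational $\eps>0$, the measure $M$ has $(\eps,\kappa)$-traps in $e^{-s}Q$ for arbitrarily large $s$. Since $H$ is continuous at $0$, for large $s$ these are $(C\eps,e^{H(0)}\kappa)$-traps for $\mu$. By Lemma \ref{lem:weyl}, $\sigma(\mathcal A)$ contains $\pi e^{-H(0)}/\kappa$ for every rational $\kappa>0$. The spectrum is a closed subset of $[0,\infty)$, so it equals $[0,\infty)$. It has no isolated points, and therefore coincides with the essential spectrum.
\end{proof}

\end{document}
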